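# The Arrhenius law for generic non-reversible elliptic diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the diffusion $dX_t=b(X_t)\,dt+\sqrt h\,dB_t$ on a torus of arbitrary dimension. The Freidlin–Wentzell theory gives the exponential order, as $h\to0$, of its invariant measure and exit times when the flow of $b$ has finitely many limit classes. This assumption fails on locally generic sets of drifts. We prove that it can be dropped for a generic $\mathcal C^1$ drift. The invariant measures satisfy a large deviation principle, and the principal Dirichlet eigenvalue and the mean exit time satisfy an Arrhenius law in every smooth domain. The exponents are limits of minima over finite graphs. The main step is a Lipschitz-small perturbation of an arbitrary flow, after which the number of wells of depth $\theta$ is $o(1/\theta)$.

**Keywords.** Metastability, Arrhenius law, mean exit time, principal eigenvalue, non-reversible processes, generic dynamics.

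**AMS classification.** 60F10, 60J60, 35P15, 37C20.

## 1. Introduction

### 1.1. Purpose of this work

Let $M=\mathbb T^d$ with $d\ge2$, let $b:M\to\mathbb R^d$ be a $\mathcal C^1$ vector field, and consider
$$dX_t=b(X_t)\,dt+\sqrt h\,dB_t .\tag{1.1}$$
We denote by $p_h$ the density of the invariant probability measure of (1.1). If $\Omega\ne M$ is a $\mathcal C^\infty$ domain, $\tau_{\Omega^c}$ is the exit time from $\Omega$, and $\lambda_h(\Omega)$ is the principal Dirichlet eigenvalue of $-\frac h2\Delta-b\cdot\nabla$. The study of metastability starts from two statements about the limit $h\to0$:

- **R1.** $-h\ln p_h$ converges (large deviation principle for the invariant measure).
- **R2.** $-h\ln\lambda_h(\Omega)$ and $h\ln\sup_x\mathbb E_x[\tau_{\Omega^c}]$ have a common limit (Arrhenius law).

When $b=-(\nabla f+\ell)$ with $f$ Morse and $\ell\cdot\nabla f=0$, Le Peutrec, Michel and Nectoux [LMN1] proved R2 for a single well, allowing equilibria on $\partial\Omega$. They also found the prefactor when $\operatorname{div}\ell=0$. See [LMN2, Ne] for prefactors without the latter condition.

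For drifts without such a structure, the reference is [FW, Chapter 6]. It assumes that all $\omega$-limit sets lie in finitely many classes for the equivalence relation defined by the quasi-potential. Finiteness assumptions also underlie [Da, GL, JWZZ, GH]. They are a real restriction. Bonatti and Díaz [BD] found open sets of $\mathcal C^1$ diffeomorphisms in dimension $3$ whose generic elements have infinitely many sinks and uncountably many Lyapunov stable classes. By suspension, the same happens for vector fields when $d\ge4$.

Nor can one simply truncate the formulas of [FW]. They are sums over all the wells, so the errors due to many shallow wells may add up. Fathi, Figalli and Rifford [FFR] showed that the space of classes has zero length when $d\le3$ and $b$ is smooth enough, but their argument is specific to low dimensions. For related Hamilton–Jacobi equations, vanishing viscosity limits may fail to exist, by a construction of Liu, Tran and Yu (see [MNT]).

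The purpose of this work is to prove R1 and R2 for a generic $\mathcal C^1$ drift in every dimension, with no assumption on its dynamics or on its behavior on $\partial\Omega$.

### 1.2. The quasi-potential and admissible nets

Let $b$ be Lipschitz, with flow $\varphi_t$. The action of a curve $\phi$ is $S(\phi)=\frac12\int|\dot\phi-b(\phi)|^2dt$. The quasi-potential $V(x,y)$ is the infimum of $S$ over the curves from $x$ to $y$. For $\beta\ge0$ we set
$$V^\beta(x,y)=\inf\sum_i\big(S(\phi_i)-\beta t_i\big)_+ ,$$
the infimum being over all curves from $x$ to $y$, cut into consecutive pieces $\phi_i$ of durations $t_i\le1$. Thus an action $\beta$ per unit time is free.

The function $V^\beta$ is nonincreasing in $\beta$, and $V^0=V$. It satisfies the triangle inequality and $V^\beta(x,y)\le C|x-y|$. When an argument is a set, we take the infimum over it. The drift is written as a subscript when needed.

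If $b'\to b$ uniformly and $0\le\beta'<\beta$, then, uniformly on $M\times M$,
$$V_{b'}\le V_b+o(1)\qquad\text{and}\qquad V_b^\beta\le V_{b'}^{\beta'}+o(1).\tag{1.2}$$
For the first inequality, fix almost optimal curves between the points of a fine finite set. For the second, note that $S_b\le(1+\delta)S_{b'}+\delta t$ on a piece of duration $t$ when $\|b-b'\|_\infty\le\delta\le1$.

A *net* is a finite family of open balls $B_i=B(z_i,r_i)$, $i\in I$. A *graph* is a map $\sigma:I\to I\cup\{*\}$ without cycles. For a nonempty set $A\subset M$ we put $B_*=A$ and
$$\mathsf T^\beta(A)=\min_\sigma\sum_{i\in I}V^\beta(z_i,B_{\sigma(i)}),\qquad \mathsf T=\mathsf T^0 .$$

**Definition 1.** A net is *$\varepsilon$-admissible* for $b$ if its centers are $\varepsilon$-dense and, for some $\beta>0$:

- **(A1)** $\sum_{i}(r_i+\beta)<\varepsilon$;
- **(A2)** $\sup_xV(x,\bigcup_iB_i)<\beta$;
- **(A3)** $\sup_A\big(\mathsf T(A)-\mathsf T^{4\beta}(A)\big)<\varepsilon$.

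By (1.2), an $\varepsilon$-admissible net remains so, with a slightly smaller $\beta$, for all drifts *uniformly* close to $b$.

### 1.3. Main results

**Theorem 1.** *There is a dense $G_\delta$ set $\mathcal R\subset\mathcal C^1(M,\mathbb R^d)$ such that, for every $b\in\mathcal R$:*

*a. The functions $-h\ln p_h$ converge uniformly, as $h\to0$, to a Lipschitz function $W\geq 0$. In particular, the invariant measures satisfy the large deviation principle with rate function $W$.*

*b. For every $\mathcal C^\infty$ domain $\Omega\neq M$, there exists $E(\Omega)\ge0$ such that*
$$\lim_{h\to0}-h\ln\lambda_h(\Omega)=\lim_{h\to0}h\ln\sup_{x\in\Omega}\mathbb E_x[\tau_{\Omega^c}]=E(\Omega).$$

The second result identifies the limits.

**Theorem 2.** *Let $\varepsilon>0$.*

*a. The drifts having an $\varepsilon$-admissible net form an open and dense subset of $\mathcal C^1(M,\mathbb R^d)$.*

*b. For such a drift and such a net, for every $\mathcal C^\infty$ domain $\Omega\ne M$, and for $h$ small enough,*
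$$\max_{j\in I}\Big|h\ln p_h(z_j)+\mathsf T(B_j)-\min_i\mathsf T(B_i)\Big|\le C\varepsilon,$$
$$\Big|h\ln\sup_{x\in\Omega}\mathbb E_x[\tau_{\Omega^c}]-\max_{j\in I}\big(\mathsf T(\Omega^c)-\mathsf T(\Omega^c\cup B_j)\big)\Big|\le C\varepsilon,$$
*where $C$ depends only on $d$ and $\|b\|_{\mathcal C^1}$.*

We comment on these statements.

- The set $\mathcal R$ does not depend on $\Omega$. The boundary may be characteristic, and may carry equilibria, cycles or chaotic invariant sets.
- When $d\ge4$, the set $\mathcal R$ contains drifts with infinitely many attractors, by [BD]. To our knowledge, neither R1 nor R2 was previously known on a residual subset of $\mathcal C^1$ in these dimensions.
- The results are at the logarithmic scale. The $\mathcal C^1$ topology is essential to the method, and we do not know whether they hold for $\mathcal C^r$-generic drifts with $r\ge2$.

### 1.4. Strategy of the proof and organization of the paper

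Section 2 contains the probabilistic part, namely Theorem 2.b. The rest of the paper proves the density in Theorem 2.a.

Since admissibility is open in the uniform topology, we may use perturbations which are small in Lipschitz norm but only piecewise smooth, and mollify them at the end. This freedom is the key point. With folds, one can separate *all* the singular values along *every* branch of the return map, which smooth perturbations cannot do in general. At most one direction is then neutral. A jump of size $\rho$ costs $\theta\approx\rho^2$, so there are at most about $\theta^{-1/2}$ wells of depth $\theta$, and their depths are summable.

The wells are counted in Section 3. Section 4 collects perturbation tools, and the piecewise smooth field is built in Section 5. Section 6 rules out the cumulative effect of the infinitesimal wells that mollification could create. The proof ends in Section 7.

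Several tools are adapted from other works:

- the towers and shortcuts of Sections 4 and 6 follow Bonatti and Crovisier [BC], after Hayashi [Ha];
- Lemma 9 is a form of the linear lemma of Pugh [Pu] and Mai [Ma];
- Lemma 5 is in the spirit of Liao's sifting lemma [Li];
- the choice of vertex values in Section 5 is inspired by Thurston's jiggling [Th];
- the control of singularities by their multiplicity goes back to Buzzi [Bu].

We prove the versions that we need.

## 2. Exponential asymptotics from an admissible net

### 2.1. A priori estimates

**Lemma 2.** *Let $b$ be $\mathcal C^1$. For small $h$:*

1. $h|\ln p_h(x)-\ln p_h(y)|\le C(|x-y|+h)$;
2. $1\le\lambda_h(\Omega)\sup_x\mathbb E_x[\tau_{\Omega^c}]\le C_\Omega/h$.

*Proof.* After a dilation by $1/h$, the equation for $p_h$ has bounded coefficients. Item 1 thus follows from Harnack's inequality along a chain of balls.

Write $\tau=\tau_{\Omega^c}$, and let $u>0$ be the principal eigenfunction, with $\max u=1$. Then $\mathbb E_x[u(X_t);\tau>t]=e^{-\lambda_ht}u(x)$. Integrating in $t$ at a maximum point gives the lower bound in item 2.

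Comparison with a ball of radius $h$ gives $\lambda_h\le C/h$. After dilation, elliptic estimates then give $|\nabla u|\le C/h$. So $u$ attains its maximum in $K=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\ge ah\}$ for some $a>0$, and $u\ge e^{-C/h}$ on $K$ by Harnack's inequality.

From $\Omega\setminus K$, the process exits within time $h$ with probability at least $c>0$. Hence
$$\mathbb P_x[\tau>t+h]\le e^{C/h-\lambda_ht}+1-c .$$
This is at most $1-c/2$ for $t=C'/(h\lambda_h)$, and the Markov property gives the upper bound. ∎

We use below the Freidlin–Wentzell large deviation principle on bounded time intervals, which is uniform in the starting point.

**Lemma 3.** *Let $\beta>0$. For small $h$, all $x\in M$ and all $a\geq0$,*
$$\mathbb P_x\Big[\sup_{t\le e^{2\beta/h}}V^{4\beta}(x,X_t)\ge a\Big]\le e^{-(a-3\beta)/h}.$$

*Proof.* On curves defined on $[0,1]$, consider the bounded continuous functionals
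$$\Psi_1(\phi)=V^{4\beta}(\phi_0,\phi_1),\qquad \Psi_2(\phi)=\sup_{t\le1}V^{4\beta}(\phi_0,\phi_t).$$
We have $\Psi_2\le S$. Moreover $\Psi_1\le S-4\beta$ on the closure of $\{\Psi_1>0\}$, since $\Psi_1$ vanishes near any curve of action less than $4\beta$. Varadhan's upper bound gives, uniformly in $x$,
$$\mathbb E_xe^{\Psi_1/h}\le1+e^{-3\beta/h},\qquad \mathbb E_xe^{\Psi_2/h}\le e^{o(1)/h}.$$
By the triangle inequality and the Markov property, for every integer $k\le e^{2\beta/h}$,
$$\mathbb E_x\sup_{k\le t\le k+1}e^{V^{4\beta}(x,X_t)/h}\le2e^{o(1)/h}.$$
Apply Markov's inequality and sum over $k$. ∎

### 2.2. Proof of Theorem 2.b

We also allow $\Omega=M$, in which case there is no exit. Observe the process at the times of an independent Poisson process of rate $1$. A *visit* is an observation in $\bigcup B_i$ before the exit. It receives a label chosen uniformly among the balls containing the observed point. Let $Q(x,j)$ be the probability that the next visit has label $j$, and $Q(x,*)$ the probability that the exit comes first.

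**Step 1. Transition probabilities.** By (A2) and compactness, there is $T$ such that, from any point, a visit or the exit occurs within time $T$ with probability at least $e^{-\beta/h}$. The mean waiting time is therefore at most $Te^{\beta/h}$. The waiting time exceeds $e^{2\beta/h}$ with superexponentially small probability.

Put $B_*=\Omega^c$. For $x\in B_i$ and $j\in I\cup\{*\}$, we claim that
$$Q(x,j)\le e^{-(V^{4\beta}(z_i,B_j)-Cr_i-4\beta)/h},\qquad Q(x,j)+Q(x,*)\ge e^{-(V(z_i,B_j)+Cr_i+\beta)/h}.\tag{2.1}$$
The first bound follows from Lemma 3. For the second, let the process follow an almost optimal curve into the interior of $B_j$, and let the first observation occur only then. This condition on the clock has a probability independent of $h$.

**Step 2. Sums over forests.** Let $q_{ij}$ be the average of $Q(\cdot,j)$ with respect to any probability measure on $B_i$. For $J\subset I$, let $\mathsf F(J)$ be the sum of $\prod_{i\notin J}q_{i\sigma(i)}$ over all maps $\sigma:I\setminus J\to I\cup\{*\}$ without cycles. If $A=\Omega^c\cup\bigcup_{j\in J}B_j$ is nonempty, then
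$$|h\ln\mathsf F(J)+\mathsf T(A)|\le C\varepsilon .\tag{2.2}$$
The upper bound on $\mathsf F(J)$ follows from (2.1), (A1) and (A3). For the lower bound, take a graph realizing $\mathsf T(A)$, and replace an arrow $i\to j$ by $i\to*$ whenever $q_{i*}>q_{ij}$. This creates no cycle, and (2.1) applies.

We recall the matrix-tree theorem. If $(q_{ij})_{i,j\in I}$ is stochastic, its stationary vector is proportional to $(\mathsf F(\{j\}))_j$. If $\Omega\ne M$, then $(1-q)^{-1}_{jj}=\mathsf F(\{j\})/\mathsf F(\emptyset)$.

**Step 3. The invariant measure.** Take $\Omega=M$ and the stationary process. Let $m_j$ be the rate of visits with label $j$. Then
$$|I|^{-1}\int_{B_j}p_h\le m_j\le\int_{B_j}p_h,\qquad T^{-1}e^{-\beta/h}\le\sum_jm_j\le1 .$$
Define $q_{ij}$ using the law of the position at visits with label $i$. Then $(m_j)$ is stationary for $q$. The first estimate follows from (2.2) and Lemma 2.

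**Step 4. The exit time.** Start from $x$, and let $g_j$ be the expected number of visits with label $j$. Define $q_{ij}$ using the normalized occupation measure of these visits, or arbitrarily if $g_i=0$. Then $g=s(1-q)^{-1}$, where $s$ is the sub-probability law of the first label. Hence $g_j\le(1-q)^{-1}_{jj}$ and
$$\mathbb E_x[\tau_{\Omega^c}]\le Te^{\beta/h}\Big(1+\sum_j\mathsf F(\{j\})/\mathsf F(\emptyset)\Big).$$
Conversely, start from $x\in B_j$, and count time $0$ as a visit with label $j$. With the corresponding $q$,
$$\mathsf F(\{j\})/\mathsf F(\emptyset)=g_j\le1+\mathbb E_x[\tau_{\Omega^c}].$$
Since $\sup_x\mathbb E_x[\tau_{\Omega^c}]$ is bounded below as $h\to0$, the second estimate follows from (2.2). ∎

*Proof of Theorem 1, given Theorem 2.* Let $\mathcal R$ be the intersection of the sets of Theorem 2.a for $\varepsilon=1/k$, $k\geq1$. For $b\in\mathcal R$, Theorem 2.b and Lemma 2 show that $h\ln p_h$ is uniformly Cauchy as $h\to0$, and that $h\ln\sup_x\mathbb E_x[\tau_{\Omega^c}]$ is Cauchy. The remaining assertions follow from Lemma 2. ∎

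## 3. Counting the wells of a piecewise dominated map

From now on, $n=d-1$. Consider a finite family of $\mathcal C^1$ diffeomorphisms $F_\omega$ of $\mathbb R^n$ and compact sets $\Delta_\omega\subset B(0,R)$. Assume, for some $r\in(0,1]$:

- **(H1)** No point is within distance $r$ of more than $m$ of the sets $\Delta_\omega$.
- **(H2)** For each $\omega$ there is a diagonal matrix $\Lambda_\omega$, whose entries have moduli $e^{\chi_1(\omega)},\dots,e^{\chi_n(\omega)}$ with $\chi_j-\chi_{j+1}\ge\gamma$. At every point, $DF_\omega=L\Lambda_\omega U$ for some matrices $L,U$ within distance $1/10$ of the identity.

Let $F$ be a map on a Borel set $\Delta$, of the form $F(y)=F_{\omega(y)}(y)$ with $\omega(\cdot)$ Borel and $y\in\Delta_{\omega(y)}$. A *$\rho$-pseudo-orbit from $x$* is a sequence with $|x_0-x|<\rho$ and $|x_{t+1}-F(x_t)|<\rho$. In this section, $C$ depends only on $n$.

**Proposition 4.** *There is $\gamma=\gamma(n,m)$ with the following property. Under (H1) and (H2), for $\rho\le\rho_0(n,m,r,R)$, there is a set $Z$ of at most $\rho^{-4/3}$ points such that from every point starts a $C\rho$-pseudo-orbit of length at most $C\ln(1/\rho)$ ending in $Z$ or outside $\Delta$.*

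### 3.1. Good times and plaques

Set $T=\lceil4\gamma^{-1}\ln(1/\rho)\rceil$ and $H=(4n+6)T$. For a sequence $(\omega_t)$, define $s_j$, up to a constant, by $s_j(t+1)-s_j(t)=\chi_j(\omega_t)$.

**Lemma 5.** *For every sequence $\omega_0,\dots,\omega_{H-1}$ there are $t_0\in[T,H-T]$, $k\in\{0,\dots,n\}$ and $a\in\{0,1\}$ such that, for $0\le t\le T$,*
$$s_k(t_0-t)-s_k(t_0)\le-(1-a)\tfrac{\gamma t}2,\qquad s_{k+1}(t_0+t)-s_{k+1}(t_0)\le-a\tfrac{\gamma t}2 .\tag{3.1}$$
*Conditions on $s_0$ and $s_{n+1}$ are void.*

*Proof.* Put $R_{2j-1}(t)=s_j(t)$ and $R_{2j}(t)=s_j(t)-\gamma t/2$. Each difference $R_i-R_{i+1}$ is nondecreasing. Call $t$ a *left record* of $R_i$ if it maximizes $R_i$ on $[t-T,t]$, and a *right record* if it maximizes $R_i$ on $[t,t+T]$. By convention, every time is a left record of $R_0$ and a right record of $R_{2n+1}$.

It suffices to find a time which is both a left record of some $R_i$ and a right record of $R_{i+1}$. Indeed, (3.1) then holds with $i=2k-a$.

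Cut $[T,H-T]$ into $2n+2$ intervals of length $2T$. In each of them, a maximum point of any $R_i$ is a left or a right record. So if $i$ is the largest index having a left record in an interval, then $R_{i+1}$ has a right record there. Two intervals give the same $i$. We thus obtain a left record $t$ of $R_i$ and a right record $t'\ge t$ of $R_{i+1}$.

Choose such a pair with $t'-t$ minimal, and suppose $t<t'$. Then $0<i<2n$. The first time after $t$ at which $R_i\ge R_i(t)$ is a left record, so $R_i(t')<R_i(t)$. Symmetrically, $R_{i+1}(t)<R_{i+1}(t')$. This contradicts the monotonicity of $R_i-R_{i+1}$. ∎

Fix $k$ and write $y=(\pi'y,\pi''y)\in\mathbb R^k\times\mathbb R^{n-k}$. For large $\gamma$, (H2) shows that $DF_\omega$ preserves the cone $\{|\pi''v|\le|\pi'v|\}$ and that its inverse preserves the opposite cone. With Hadamard's global inversion theorem, this gives:

- $F_\omega$ maps $1$-Lipschitz $\mathcal C^1$ graphs over $\mathbb R^k$ to such graphs. The induced diffeomorphism of $\mathbb R^k$ has Jacobian within a factor $C$ of $e^{\chi_1+\dots+\chi_k}$.
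- $F_\omega^{-1}$ maps $1$-Lipschitz $\mathcal C^1$ graphs over $\mathbb R^{n-k}$ to such graphs. On the preimage of such a graph, $F_\omega$ is $Ce^{\chi_{k+1}}$-Lipschitz.

We write $|\cdot|$ for the Lebesgue measure in any dimension.

**Lemma 6.** *Let $y_{t+1}=F_{\omega_t}(y_t)+\xi_{t+1}$ for $0\le t<T$, and let $a\in\{0,1\}$. Assume that $k=n$, or that $s_{k+1}(t)-s_{k+1}(0)\le-(1-a)\gamma t/2$ for $t\le T$. Let $\mathcal P$ be the set of points $\tilde y_0$ whose orbit under the same maps satisfies*
$$\pi'\tilde y_T=\pi'y_T,\qquad |\tilde y_T-y_T|\le\rho,\qquad |\tilde y_t-y_t|\le r\quad(0\le t\le T).$$
*Then $|\pi''\mathcal P|\ge C^{-T}r^{n-k}\rho^a$. The symmetric statement holds for the inverse maps, with the order of the coordinates reversed.*

*Proof.* We may assume $k<n$. Pull back to time $0$ the plane through $y_T$ on which the first $j$ coordinates are constant. We obtain nested graphs $\mathcal W^{j+1}\subset\mathcal W^j$ over the last coordinates. On $\mathcal W^j$, distances are multiplied at time $t$ by at most $C^te^{s_{j+1}(t)-s_{j+1}(0)}$.

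If $a=0$ and $\gamma\ge4\ln C$, this factor is at most $e^{-\gamma t/4}$ for $j=k$. So $\mathcal P$ contains the part of $\mathcal W^k$ above a ball of radius $r/2$.

If $a=1$, the same bound holds for $j=k+1$. Start from the part of $\mathcal W^{k+1}$ above a ball of radius $r/4$. Move its points inside $\mathcal W^k$ by changing the coordinate $k+1$ by at most $C^{-T}\rho/4$. Their orbits move by at most $\rho/2$, so they remain in $\mathcal P$. Fubini's theorem concludes. ∎

### 3.2. Proof of Proposition 4

Call a point $x$ *trapped* if no $C\rho$-pseudo-orbit from $x$ of length at most $H$ leaves $\Delta$. Let $\mathcal E(x)$ be the open set of endpoints of these pseudo-orbits. Let $(\xi_t)$ be independent and uniform on $[-\rho,\rho]^n$.

**Step 1. A reference measure.** Start a random walk uniformly in $B(0,R+1)$. From $y$, it jumps to $F_\omega(y)+\xi_{t+1}$ with probability $1/m$ for each $\omega$ such that $\operatorname{dist}(y,\Delta_\omega)\le r$. It dies with the remaining probability, which is nonnegative by (H1). Let $\nu$ be its sub-probability law at time $T$. We shall prove that
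$$\nu(\mathcal E(x))\ge\rho^{5/4}\quad\text{for every trapped }x.\tag{3.2}$$

This implies the proposition. Take a $\rho$-dense subset of $B(0,R)$ with $O(\rho^{-n})$ points, and draw $\lfloor\rho^{-4/3}\rfloor$ independent points from the normalization of $\nu$. With positive probability, they meet $\mathcal E(x)$ for every trapped $x$ of this subset. From any other point of $\Delta$, jump first to the subset.

Fix a trapped $x$, and set $x_0=x+\xi_0$, $x_{t+1}=F(x_t)+\xi_{t+1}$ and $\omega_t=\omega(x_t)$. By Lemma 5, there is a deterministic triple $(t_0,k,a)$ for which (3.1) holds with probability at least $1/(CH)$. Shift time so that $t_0=0$.

Condition on everything except $u=\pi'\xi_{-T}$. Let $\mathcal G\subset[-\rho,\rho]^k$ be the set of values of $u$ for which (3.1) holds, and let $p=|\mathcal G|/(2\rho)^k$. Thus $\mathbb Ep\ge1/(CH)$.

**Step 2. The past.** Let $\omega^-=(\omega_{-T},\dots,\omega_{-1})$ be a word realized by a nonempty subset $\mathcal G_{\omega^-}$ of $\mathcal G$. The corresponding maps $F_{\omega_t}+\xi_{t+1}$ send the plane $\{x_{-T}(u):u\in\mathbb R^k\}$ onto a graph over $\mathbb R^k$. They induce a diffeomorphism $f_{\omega^-}$ of $\mathbb R^k$, whose Jacobian is within a factor $C^T$ of a constant $J_{\omega^-}$.

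Consider the set of $u\in[-2\rho,2\rho]^k$ whose orbit under these maps stays within distance $r$ of the sets $\Delta_{\omega_t}$. By Lemma 6 for the inverse maps, its measure is at least $C^{-T}r^k\rho^a/J_{\omega^-}$. By (H1), each $u$ belongs to at most $m^T$ of these sets. Hence
$$\sum_{\omega^-}J_{\omega^-}^{-1}\le(Cm)^Tr^{-k}\rho^{k-a}.$$
On the other hand, $p(2\rho)^k\le C^T\sum_{\omega^-}|f_{\omega^-}(\mathcal G_{\omega^-})|/J_{\omega^-}$. So, if $p>0$, one word satisfies
$$|f_{\omega^-}(\mathcal G_{\omega^-})|\ge p\,(Cm)^{-T}r^k\rho^a .\tag{3.3}$$

**Step 3. The future.** Fix this word. Split the points $x_0(u)$, $u\in\mathcal G_{\omega^-}$, into sets $U_{\omega^+}$ according to $\omega^+=(\omega_0,\dots,\omega_{T-1})$. Let $J_{\omega^+}=\exp\sum_{j\le k}(s_j(T)-s_j(0))$. Let $\mathcal A_{\omega^+}$ be the set of points $y$ whose orbit $(y_t)$ under the maps of $\omega^+$ stays within distance $r$ of the sets $\Delta_{\omega_t}$ and ends in $\mathcal E(x)$.

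The set $\mathcal A_{\omega^+}$ contains the plaque $\mathcal P$ of every point of $U_{\omega^+}$, and Lemma 6 applies with $1-a$ in place of $a$. Since $U_{\omega^+}$ lies on a $1$-Lipschitz graph over $\mathbb R^k$, the values $\pi'y_T$ for $y\in U_{\omega^+}$ fill a set of measure at least $C^{-T}J_{\omega^+}|\pi'U_{\omega^+}|$. The map $y\mapsto(\pi'y_T,\pi''y)$ has Jacobian at most $C^TJ_{\omega^+}$. By Fubini's theorem,
$$|\mathcal A_{\omega^+}|\ge C^{-T}r^{n-k}\rho^{1-a}\,|\pi'U_{\omega^+}| .$$
From a point of $\mathcal A_{\omega^+}$, the walk of Step 1 with the same $\xi_1,\dots,\xi_T$ follows $\omega^+$ with probability $m^{-T}$. Sum over $\omega^+$, use (3.3), and take the expectation:
$$\nu(\mathcal E(x))\ge\frac{r^n\rho}{CH\,|B(0,R+1)|}\,(Cm)^{-2T}.$$
For $\gamma\ge40\ln(Cm)$, we have $(Cm)^{-2T}\ge(Cm)^{-2}\rho^{1/5}$. This gives (3.2) for small $\rho$. ∎

## 4. Perturbations in flow tubes

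Let $c$ be a Lipschitz vector field, with flow $\varphi_t$. A *section* at a point $p$ with $c(p)\ne0$ is the closed $s$-neighborhood $\Sigma$, in the hyperplane $p+c(p)^\perp$, of a compact set containing $p$. We call $s$ its radius. A *core* is obtained by decreasing $s$.

### 4.1. Towers

**Lemma 7.** *Let $N\ge10$ and $N^*=9d2^dN$. Let $\mathsf K$ be a compact set containing no equilibrium and no periodic point of period at most $10N^*$. Let $\Xi$ be a closed set such that, for $x\in\mathsf K$, the times $t\in[0,N^*]$ with $\varphi_t(x)\in\Xi$ can be covered by $d$ intervals of length $N$.*

*Then there are finitely many sections $\Sigma_a$, of arbitrarily small diameter, such that:*

1. *the tubes $\varphi_{[-N,N]}(\Sigma_a)$ are pairwise disjoint, and the tubes over the convex hulls of the $\Sigma_a$ avoid $\Xi$;*
2. *the orbit of every $x\in\mathsf K$ meets the interior of some $\Sigma_a$ at a time in $(0,N^*)$;*
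3. *an orbit segment of duration $3N^*$ meets each section at most once, and if it joins two sections, the holonomy is defined on a neighborhood of the whole first section.*

*Proof.* By compactness, there is $s_0>0$ such that, for all $p\in\varphi_{[0,N^*]}(\mathsf K)$, the flow box
$$(t,y)\mapsto\varphi_t(p+y),\qquad |t|\le4N^*,\quad y\perp c(p),\quad |y|\le s_0,$$
is a bi-Lipschitz embedding. Our sections will be based at such points and be much smaller than $s_0$. This gives item 3.

Cover $\mathsf K$ by finitely many compact subsets of very small diameter, and treat them in turn. Suppose that a family works for the previous subsets, and let $\mathsf K_0$ be the next one.

After a small change of the radii, no segment of duration $N^*$ meets the boundaries of $d$ sections. Indeed, the bad $d$-tuples of radii lie in a Lipschitz image in $\mathbb R^d$ of a subset of $\mathbb R^{d-1}$, which is a null set.

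Let $\mathsf K_1\subset\mathsf K_0$ be the compact set where item 2 fails. Divide $(0,N^*)$ into slots of length $6N$, and give $3d$ slots to each of $2^n$ colors. For $x\in\mathsf K_1$, the orbit meets the sections in at most $d-1$ slots, and it meets $\Xi$ in at most $2d$ slots. So each color has a slot where it meets neither. By compactness, this slot can be chosen so that, during its middle $5N$ time units, the orbit stays uniformly away from both.

Take a flow box around a point of $\mathsf K_0$. Cut its base into tiny closed cubes, colored by the parities of their coordinates. For each cube lying under a point $x\in\mathsf K_1$, choose a good slot of the cube's color, and let $p$ be the position of $x$ at the middle of that slot. Carry the cube by the flow to the hyperplane at $p$, and thicken it slightly.

The new tubes avoid the old ones and $\Xi$. Two new tubes of the same color lie over disjoint parts of the base, and two of different colors occupy disjoint time intervals. Item 2 now holds on $\mathsf K_0$. ∎

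We apply this lemma as follows, to flows with countably many equilibria and periodic orbits. The equilibria and the orbits of period at most $10N^*$ form a compact set. So there is a finite union $O$ of balls, with arbitrarily small total radius, such that each of these orbits meets one of the concentric balls of half radius. We take for $\mathsf K$ the set of points whose orbit avoids these half balls during $[1,11N^*]$. By compactness and transversality, there are cores $\Sigma_a'\subset\operatorname{int}\Sigma_a''$ of the sections such that:

> **(4.1)** A curve close enough to an orbit on $[0,11N^*]$ either enters $O$ at a time $t\geq1$, or crosses some $\Sigma_a'$ at a time in $(0,N^*)$.

### 4.2. Realization of a transverse motion

Suppose that $c$ is smooth, with a given $\mathcal C^2$ bound, on the tube over the convex hull of a section. Use the coordinates $\Phi(t,y)=\varphi_t(p+y)$. Let $\Pi$ be the orthogonal projection on $c^\perp$, and let $A_{t,y}=\Pi\,\partial_y\Phi$. The family $A_t=A_{t,0}$ is the linear Poincaré flow, and $\|A_tA_s^{-1}\|\le e^{|t-s|\operatorname{Lip}c}$. We always take sections so small that $\|A_{t,y}A_t^{-1}\|\,\|A_tA_{t,y}^{-1}\|\le2$.

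**Lemma 8.** *Let $\zeta_t(y)$ be a Lipschitz field, compactly supported in the interior of the tube, with $\|A_t\,D_y\zeta_t\,A_t^{-1}\|\le\kappa$. If $|\zeta|+|\partial_t\zeta|$ is small enough, depending on the tube and on $\kappa$, there is a field $v$ such that:*

- *$v$ has the same support as $\zeta$, and is smooth where $\zeta$ is;*
- *$|v|\le C|\zeta|$ and $\operatorname{Lip}v\le3\kappa$;*
- *the orbits of $c+v$ are, up to a time change, the integral curves of $\partial_t+\zeta_t$.*

*Proof.* Put $e=\langle\partial_y\Phi\,\zeta,c\rangle/|c|^2$ and $v=A_{t,y}\zeta/(1+e)$. Then $\partial_t\Phi+\partial_y\Phi\,\zeta=(1+e)(c+v)$. The differential of the coordinate $y$ is $A_{t,y}^{-1}\Pi$. Hence, almost everywhere,
$$Dv=A_{t,y}\,D_y\zeta\,A_{t,y}^{-1}\Pi+O(|\zeta|+|\partial_t\zeta|).\qquad∎$$

**Lemma 9.** *Given $C_0,G>1$ and $\delta>0$, there is $J$ with the following property. Let $A_1,\dots,A_J$ be $n\times n$ matrices such that $A_1^{\pm1}$ and $(A_{j+1}A_j^{-1})^{\pm1}$ have norm at most $C_0$. Then there are:*

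- *an invertible matrix $\Gamma$ whose consecutive singular values have ratio at least $G$;*
- *matrices $K_0=0,K_1,\dots,K_J=\mathrm{Id}$ of norm at most $2$,*

*such that*
$$\|A_j\Gamma^{-1}(K_j-K_{j-1})\|\,\|\Gamma A_j^{-1}\|<\delta\qquad(1\le j\le J).$$

*Proof.* The infinite sequences satisfying the bounds form a compact space, and the conclusion is an open condition on finitely many terms. So it suffices to find some $J$ for each infinite sequence.

Normalize ${}^tA_j^{-1}$ and extract a limit. Then repeat this on the kernel of the limit. We obtain a subsequence and an orthogonal decomposition $\mathbb R^n=H_1\oplus\dots\oplus H_p$ such that, along the subsequence,
$$|{}^tA_j^{-1}\xi|\asymp a_l(j)|\xi|\ \text{ for }\xi\in H_l,\qquad a_{l+1}(j)/a_l(j)\to\infty .$$
Take an adapted orthonormal basis $(\xi_i)$, and let $\Gamma$ have rows $c_i\xi_i$. In the block $l$, the weights $c_i$ are $\kappa_l,\kappa_l/G,\kappa_l/G^2,\dots$

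Fix a large integer $J'$ and a small $\epsilon>0$. For $l=1,\dots,p$ in turn, choose $\kappa_l$ small enough, and then $J'$ new indices $j$ of the subsequence late enough. In this way we ensure that $c_i\ge Gc_{i+1}$ for all $i$, and that $\kappa_{l'}a_{l'}(j)\le\epsilon\kappa_la_l(j)$ for all $l'\ne l$ and all indices $j$ of the block $l$.

For such $j$, the rows of $\Gamma A_j^{-1}$ in the block $l$ have all their singular values comparable to $\kappa_la_l(j)$. The other rows are $O(\epsilon\kappa_la_l(j))$. The constants do not depend on $J'$ and $\epsilon$. So there is a matrix $X_j$ with
$$\|X_j\|\,\|\Gamma A_j^{-1}\|\le C,\qquad \Gamma A_j^{-1}X_j=\Pi_l+O(\epsilon),$$
where $\Pi_l$ is the projection on the coordinates of the block $l$.

Let $\tilde K_j$ increase by $\Gamma A_j^{-1}X_j/J'$ at the chosen indices, and stay constant at the others. Then $\|\tilde K_j\|\le1+O(\epsilon)$, and the final value is $\tilde K_J=\mathrm{Id}+O(\epsilon)$. The matrices $K_j=\tilde K_j\tilde K_J^{-1}$ satisfy the required bound with $O(1/J')$ in place of $\delta$. ∎

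## 5. A Lipschitz-small perturbation with few wells

**Proposition 10.** *Let $b$ be smooth, with only hyperbolic equilibria and periodic orbits, and let $\eta,\varepsilon>0$. There are*

- *a field $b_1$ with $\|b_1-b\|_\infty+\operatorname{Lip}(b_1-b)<\eta$,*
- *a finite union $O$ of balls of total radius less than $\varepsilon$,*
- *a compact set $\mathcal U$ and numbers $\eta_0\in(0,\eta)$, $\theta_0>0$,*

*with the following property. Let $\mathcal B$ be the set of smooth fields $w$ vanishing on $\mathcal U$ with $\|w\|_{\mathcal C^1}<\eta_0$. For every $w\in\mathcal B$ and $\theta\le\theta_0$, there is a set $Z$ of at most $\theta^{-3/4}$ points such that*
$$\sup_xV_{b_1+w}(x,Z\cup O)<\theta .$$

*Proof.* The constants are chosen in this order: $m$ and $\gamma$ (depending only on $d$), then $\kappa$, $\alpha$, $G$, $N$, the sections, and finally the meshes.

**Step 1. The form of the perturbation.** Take $J$ from Lemma 9, with $\delta=1$ and $C_0=e^{\operatorname{Lip}b}$, and let $N=\max(J,10)$. Apply Lemma 7 to $b$, with $\Xi=\emptyset$ and $2N$ in place of $N$. This gives $N^*$, $O$, and sections satisfying (4.1). Put
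$$\mathcal U_a=\varphi_{[-1,N]}(\Sigma_a),\qquad\mathcal U=\bigcup_a\mathcal U_a .$$
Apply Lemma 9 to the linear Poincaré flow of $\Sigma_a$ at integer times, obtaining $\Gamma_a$. After rotating the coordinates, $\Gamma_a$ is diagonal with positive decreasing entries.

Each tube $\mathcal U_a$ consists of two *sites*. The first is the part $-1\le t\le0$, with the chart $y$. The second is the part $0\le t\le N$, with the chart $\Gamma_ay$. On the section $\Sigma_a$ between them we use the chart $\Gamma_a^{1/2}y$.

In the chart of a site $s$, take the standard triangulation of the cubic grid of mesh $\ell_s$. A vertex is *free* if its star lies in the interior of the section, and a simplex is *full* if all its vertices are free. Let $\psi_s$ be the piecewise affine map equal to $\frac\kappa{2n}\ell_s\xi_v$ at each free vertex $v$, where $\xi_v\in[-1,1]^n$, and to $0$ at the other vertices. Then $\operatorname{Lip}\psi_s\le\kappa$, and we take $\kappa\le1/4$.

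In a second site, interpolate the matrices $K_j$ smoothly into a path $K_t$, constant near the integers. In a first site, let $K_t$ be a scalar path from $0$ to $\mathrm{Id}$, constant near its ends. The maps $H_t=\mathrm{id}+K_t\psi_s$ are bi-Lipschitz, with $\|DH_t^{-1}\|\le2$. Their velocity field is $\zeta_t=\dot K_t\,\psi_s\circ H_t^{-1}$.

By Lemma 9, $\zeta$ satisfies the hypothesis of Lemma 8 with constant $C_b\kappa$, where $C_b$ depends only on $b$. Moreover $|\zeta|+|\partial_t\zeta|=O(\ell_s)$. We fix $\kappa$ with $4C_b\kappa<\eta$. For small meshes, Lemma 8 yields a field $b_1$, which is $\eta$-close to $b$ and equal to $b$ outside $\mathcal U$. Crossing the site $s$ applies the map $\mathrm{id}+\psi_s$.

**Step 2. Words.** Consider orbit segments of $b_1$ of duration at most $N^*$, going from some $\Sigma_a''$ to some $\Sigma_{a'}'$. A *word* is a list of sites, each with a closed simplex. A word is *compatible* with a segment if:

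- it lists in order the sites crossed, except possibly those of tubes met only on their boundary;
- each simplex contains the corresponding entry point.

Compatibility is a closed condition. Since $N^*/N$ depends only on $d$, a word has at most $q=q(d)$ sites, and they are distinct by item 3 of Lemma 7. For the same reason, at most $m_0(d)$ words are compatible with the segments starting at a given point.

Let $\Delta_\omega$ be the compact set of starting points of the segments compatible with $\omega$. The endpoint is given by a map $F_\omega$, which is a composition of affine maps and holonomies of $b$. It is therefore smooth near $\Delta_\omega$. Its derivative has the form
$$DF_\omega=\Gamma_{a'}^{1/2}\,\mathsf B\,\Gamma_a^{1/2},\qquad \mathsf B=Y_jg_{j-1}Y_{j-1}\cdots g_1Y_1 .$$
Here $g_i$ is the derivative of a holonomy or a change of chart, and $Y_i=\mathrm{Id}+\mathsf L_i\xi_i$. The vector $\xi_i$ collects the values $\xi_v$ at the vertices of the $i$-th simplex. The linear map $\mathsf L_i$ depends only on the *type* of this simplex, that is, on its shape and its free vertices. The number of types depends only on $d$.

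The first and last simplices are full when the meshes are small. So $\mathsf L_1$ and $\mathsf L_j$ are onto.

**Step 3. Choice of the vertex values.** Let $\det_k$ denote the leading principal minor of order $k$. We claim that the meshes and the $\xi_v$ can be chosen so that, for all words and at all points of $\Delta_\omega$,
$$|{\det}_k\mathsf B|\ge\alpha\,\|\wedge^k\mathsf B\|\qquad(1\le k\le n),\tag{5.1}$$
where $\alpha>0$ depends only on $d$ and $\kappa$.

Freeze the $g_i$, and view $\det_k\mathsf B$ as a polynomial $P(\xi_1,\dots,\xi_j)$. Let $\|P\|$ be its supremum on the unit cube. The expression $\sup|\det_k(Y'\mathsf B_0Y)|$, taken over $Y,Y'$ in a fixed ball around the identity, is a norm of $\wedge^k\mathsf B_0$. Varying only $\xi_1$ and $\xi_j$, we thus get
$$\|P\|\ge c_1\|\wedge^k\mathsf B\|\ge c_1c_2 ,\tag{5.2}$$
where $c_1=c_1(d,\kappa)$, and $c_2>0$ does not depend on the meshes.

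Enumerate the sites and treat them in turn. For a word containing the site $s$ with the simplex $\sigma$, let $P_s$ be obtained from $P$ by fixing the variables of the sites already treated. Let $P_s^+$ be obtained by also fixing those of $\sigma$. Given $\epsilon>0$, we arrange that
$$\|P_s^+\|\ge\alpha_0\|P_s\|-\epsilon,\qquad\alpha_0=\alpha_0(d)>0.\tag{5.3}$$
Iterating gives $|\det_k\mathsf B|\ge\alpha_0^q\|P\|-q\epsilon$. With (5.2) and $\epsilon$ small, this yields (5.1) for $\alpha=c_1\alpha_0^q/2$.

To obtain (5.3), consider the field perturbed only at the sites already treated, and the orbit of a point of the site $s$ during $[-2N^*,2N^*]$. It meets boundedly many closed tubes, and boundedly many closed simplices of the treated sites. Make all possible choices of:

- a sub-list of these sites containing $s$;
- one of these simplices at each treated site, and a type at each other site;
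- the integer $k$.

This produces a list of at most $C(d)$ polynomials.

A nearby orbit of a uniformly close field can meet only these tubes and simplices, and has almost the same $g_i$. By compactness, the following holds if $\ell_s$ and all later meshes are small enough. To each simplex $\sigma$ of $s$ one can attach one such list which approximates, within $\epsilon/2$, every polynomial $P_s$ of the final field that involves $\sigma$.

Now choose the $\xi_v$ of the site $s$ independently and uniformly. Call $\sigma$ *bad* if fixing its variables multiplies the norm of some polynomial of its list by less than $\alpha_0$. The degrees and the numbers of variables are bounded in terms of $d$. Fix the other variables at a maximum point and apply the Remez inequality: the probability that $\sigma$ is bad tends to $0$ with $\alpha_0$, uniformly.

This event is independent of the analogous events for all but $C(d)$ simplices. We use the Lovász local lemma [EL]: if each event has probability at most $p$ and is independent of all but $D$ others, with $4pD\le1$, then with positive probability none occurs. For $\alpha_0$ small, there is thus a choice with no bad simplex. This proves (5.3).

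**Step 4. Verification of (H1) and (H2).** By (5.1), Gaussian elimination gives $\mathsf B=L\Lambda U$, with $L$ lower and $U$ upper unitriangular and $\Lambda$ diagonal. The entries of $L$ and $U$ are quotients of a minor by a leading minor of the same order, so they are at most $1/\alpha$ in modulus. Also, $|\Lambda_{kk}|=|\det_k\mathsf B/\det_{k-1}\mathsf B|$ is within a factor $1/\alpha$ of the $k$-th singular value of $\mathsf B$. Write
$$DF_\omega=\big(\Gamma_{a'}^{1/2}L\Gamma_{a'}^{-1/2}\big)\big(\Gamma_{a'}^{1/2}\Lambda\Gamma_a^{1/2}\big)\big(\Gamma_a^{-1/2}U\Gamma_a^{1/2}\big).$$
The outer factors are within $n\alpha^{-1}G^{-1/2}$ of the identity. The consecutive entries of the middle factor have ratio at least $\alpha^2G$ in modulus. Take $m=2^nm_0$ and $\gamma=\gamma(n,m)$, and choose $G$ so that these two numbers are at most $1/20$ and at least $e^\gamma$ respectively.

Place the charts of the sections far apart in $\mathbb R^n$, and subdivide each $\Delta_\omega$ by a fine grid of closed cubes. Near each piece, $F_\omega$ is $\mathcal C^1$-close to an affine map. A cut-off extends it to a diffeomorphism of $\mathbb R^n$ satisfying (H2). No point belongs to more than $m$ pieces, so (H1) holds for some $r>0$ by compactness.

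**Step 5. Conclusion.** Let $w\in\mathcal B$. Let $F$ be the first return map of $b_1+w$ from $\bigcup\Sigma_a''$ to $\bigcup\Sigma_a'$, defined where the return time is at most $N^*$.

Inside $\mathcal U$ nothing has changed, and the holonomies are now those of $b+w$. For $\eta_0$ small, by compactness, each return follows one of the above words, starting within distance $r/2$ of the corresponding piece. So Proposition 4 applies to $F$, with the pieces thickened by $r/2$, and with constants independent of $w$.

By (4.1), every orbit reaches some $\Sigma_a'$ or enters $O$. A jump of size $C\rho$ from a point of $\Sigma_a'$ lands in $\Sigma_a''$. It can be realized by linear interpolation during the next unit of time, with action $O(\rho^2)$. If the landing point is outside the domain of $F$, its orbit enters $O$ at a time $t\geq1$.

Hence every point reaches $O$, or the time-one image of the set given by Proposition 4, with action $O(\rho^2\ln(1/\rho))$. Take $\rho=\theta^{9/16}$. For small $\theta$ this action is less than $\theta$, and $\rho^{-4/3}=\theta^{-3/4}$. ∎

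## 6. Stability of the quasi-potential

We keep the objects of Section 5. This section proves the following result.

**Proposition 11.** *For every $\delta>0$, there are $w\in\mathcal B$ and $\beta>0$ such that $V_{b_1+w}\le V_{b_1+w}^\beta+\delta$ on $M\times M$.*

### 6.1. General position

Call a passage through $\mathcal U_a$ *singular* if its entry point in one of the two sites lies on the boundary of a simplex. Let $\Xi$ be the union of the singular passages. It is closed, and $b_1+w$ is smooth outside $\Xi$, with bounded second derivatives.

Decreasing $\eta_0$, we may assume that $b_1+w$ has finitely many equilibria, and that an orbit leaving $\mathcal U$ stays outside for at least $5$ time units.

**Lemma 12.** *For $w$ in a dense subset of $\mathcal B$, the flow of $b_1+w$ has countably many periodic orbits, and no injective orbit segment contains $d$ singular passages.*

*Proof.* Fix an itinerary through sites and simplices. The successive entry points are compositions of affine maps and of holonomies of $b+w$. They depend smoothly on $w$ and on the first entry point $z\in\mathbb R^{d-1}$.

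Having $d$ singular passages, on prescribed faces, amounts to $d$ scalar equations in $(z,w)$. At a solution given by an injective segment, these equations have full rank. Indeed, the first is controlled by $z$. Each later one is controlled by a variation of $w$ supported near a point of the segment outside $\mathcal U$ just before that passage, and this variation does not affect the earlier equations. By parametric transversality, there is no such solution for $w$ generic in the $\mathcal C^\infty$ topology.

Similarly, a variation of $w$ near one point of a periodic orbit moves its first return to a local transversal in any direction. So, for generic $w$, the fixed points of each smooth branch that correspond to such first returns are isolated. Only countably many itineraries and local branches are involved, and Baire's theorem concludes. ∎

### 6.2. A connecting lemma with action

**Lemma 13.** *Let $w$ be as in Lemma 12, let $c=b_1+w$, and let $\eta',\delta>0$. There is $\beta>0$ such that, for all $x,y\in M$, some smooth field $v$ vanishing on $\mathcal U$ satisfies*
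$$\|v\|_{\mathcal C^1}<\eta',\qquad\|v\|_\infty<\delta,\qquad V_{c+v}(x,y)\le V_c^\beta(x,y)+\delta .$$

*Proof.* **Step 1. New tubes.** We fix $\eta_1$ small in terms of $\eta'$ and $c$, and then $\delta_1$ small in terms of $\eta_1$ and $n$, as required in Step 4. Every orbit contains closed unit time intervals spent uniformly away from $\mathcal U$, with bounded gaps between them. Let $J$ be given by Lemma 9 for the corresponding $C_0$, with $\delta_1$ in place of $\delta$. Take $N_2\ge2N$ so large that any time interval of length $N_2$ contains $J$ disjoint such unit intervals in its interior.

By Lemma 12, we can apply Lemma 7 to $c$, with $N_2$ and the set $\Xi$ above. We obtain sections, their cores, and a union $O_2$ of $k_0$ balls whose total radius is a small multiple of $\delta$. The field $c$ is smooth in the new tubes, which we use for $0\le t\le N_2$.

In each tube, choose $J$ unit time intervals as above. They avoid $\mathcal U$ on the whole tube, since the sections are small. Apply Lemma 9 to the linear Poincaré flow at these times, and use the chart $z=\Gamma y$.

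From now on, $C$ may depend on these objects, but not on $\beta,x,y$. The notation $o(1)$ refers to $\beta\to0$.

**Step 2. Reduction to jumps inside the tubes.** Take a curve $\phi$ almost realizing $V^\beta_c(x,y)$, and let $S_j$ be its action on $[j,j+1]$. The pieces meeting this interval have total duration at most $3$. Hence
$$\sum_j(S_j-3\beta)_+\le V^\beta_c(x,y)+\beta .$$
In particular, the $S_j$ exceeding $\beta^{1/2}$ have a bounded sum. Summing over dyadic values, we find $\varrho^2\in[\beta^{1/2},\beta^{1/4}]$ such that
$$k:=\#\{j:S_j>\varrho^2\}\quad\text{satisfies}\quad k\varrho^2\le C/\ln(1/\beta).$$
Call these $k$ intervals *paid*. Their total action is at most $V^\beta_c(x,y)+o(1)$.

Next, follow $\phi$. Whenever it enters a ball of $O_2$, go along a straight segment to its last point in that ball. These segments, at most $k_0$ in number, are also paid, and they cost at most $\delta/2$ in total.

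Each remaining stretch avoids $O_2$, and stays $C\varrho$-close to orbits over time intervals of length $11N_2^*$. By (4.1), apart from initial and final portions of bounded duration, it can be replaced by a sequence of true orbit segments separated by jumps of size at most $C\varrho$ inside the cores $\Sigma_a''$. We arrange that this *free* part begins at the entrance of a tube and ends at the exit of a tube. The initial and final portions, and the short stretches, become paid. Each has action at most $C\varrho^2$, including the cost of joining it to the free part.

The paid parts now have total duration at most $C(k+k_0+1)$, and total action at most $V^\beta_c(x,y)+\delta/2+o(1)$. Each passage of a free part through a tube has an entry coordinate $z$ and an exit coordinate $z^+$. We have $|z^+-z|\le C\varrho$, and $z^+=z$ unless $z$ lies in $\Sigma_a''$. We ignore the passages on the lateral boundary of a tube, which will not be perturbed.

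**Step 3. First shortcuts.** Partition the interior of each section into the maximal dyadic cubes $Q$ whose side $s_Q$ satisfies
$$s_Q\le C'\varrho,\qquad\operatorname{dist}(Q,\partial\Sigma_a)\ge C_1s_Q .$$
For $C'$ large and $\beta$ small, $|z^+-z|\le s_Q$ whenever $z\in Q$. For $C_1=C_1(n)$ large, at most $k_1=k_1(n)$ cubes lie within distance $10\sqrt n\,s_Q$ of a given cube $Q$.

Follow the path. When it enters a tube through a cube $Q$, continue from the exit of the last passage entering through $Q$, and delete what lies in between. Afterwards each cube carries at most one passage, and $|z^+-z|\le2\sqrt n\,s_Q$.

Spread this jump over the $J$ unit intervals by setting $z_j=z+K_j(z^+-z)$. These points are within $4\sqrt n\,s_Q$ of $Q$. Introduce the norms
$$|u|_j=\|\Gamma A_j^{-1}\|\,|A_j\Gamma^{-1}u|\ \ge|u| .$$
By Lemma 9, $|z_j-z_{j-1}|_j\le2\sqrt n\,\delta_1s_Q$.

**Step 4. Second shortcuts.** Fix a tube and an index $j$, and use the norm $|\cdot|_j$. We group the pairs $\{z_{j-1},z_j\}$ of the passages into clusters. Each cluster carries a number $R$ bounding its diameter.

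Initially each pair is a cluster, with $R=2\sqrt n\,\delta_1s_Q$. As long as two clusters are within distance $\max(R,R')/\eta_1$, merge them, and give the union the number $3\max(R,R')/\eta_1$.

We require $2\sqrt n\,\delta_1(3/\eta_1)^{2k_1}\le1$. A cluster of at most $2k_1$ pairs then has $R\le\eta_1s/3$, where $s$ is the largest side of its cubes. So all its cubes are within $10\sqrt n\,s$ of the largest one, and it has in fact at most $k_1$ pairs. By induction, this bound holds throughout the merging.

Follow the path once more. On arriving in a cluster at a point $z_{j-1}$, jump to the point $z_j$ of the last passage of that cluster, and delete what lies in between. Each cluster is now used at most once, with a jump $u$ such that $|u|_j\le R$.

During the $j$-th unit interval, define $\zeta_t$ near the arrival point as $\dot\vartheta(t)u$ times a smooth bump function. Here $\vartheta$ increases from $0$ to $1$ and is constant near the ends of the interval. The bump equals $1$ on the ball of radius $R$, and vanishes outside the ball of radius $R/(3\eta_1)$.

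These supports are pairwise disjoint and lie inside the section. Moreover, $\|A_tD_y\zeta_tA_t^{-1}\|\le C_2\eta_1$, where $C_2$ depends only on $\operatorname{Lip}c$ and $n$, and $|\zeta|+|\partial_t\zeta|\le C\varrho$. For $\eta_1$ and then $\beta$ small, Lemma 8 gives a smooth field $v$ vanishing on $\mathcal U$, with $\|v\|_{\mathcal C^1}<\eta'$ and $\|v\|_\infty\le C\varrho$.

The remaining free parts are orbits of $c+v$. On the remaining paid parts, the square root of the total action increases by at most $C\varrho\sqrt{k+k_0+1}=o(1)$. This proves the lemma. ∎

### 6.3. Proof of Proposition 11

Let $\delta'>0$ be small, and let $X\subset M$ be a finite $\delta'$-dense set. Define
$$\Theta(w)=\sum_{x,y\in X}V_{b_1+w}(x,y),\qquad\iota(t)=\inf\{\Theta(w):w\in\mathcal B,\ \|w\|_{\mathcal C^1}<t\}.$$
The function $\iota$ is monotone. So there are $0<t<t+\eta'<\eta_0$ with $\iota(t)<\iota(t+\eta')+\delta'$. By (1.2), the set of $w$ with $\|w\|_{\mathcal C^1}<t$ and $\Theta(w)<\iota(t+\eta')+\delta'$ is open and nonempty. Choose in it a field $w$ as in Lemma 12, and put $c=b_1+w$.

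Apply Lemma 13 with a value of $\delta$ less than $\delta'$, and so small that no term of $\Theta$ increases by more than $\delta'/|X|^2$. For $x,y\in X$, the resulting field $v$ satisfies
$$\Theta(w)-\delta'<\iota(t+\eta')\le\Theta(w+v)\le\Theta(w)+2\delta'-\big(V_c(x,y)-V_c^\beta(x,y)\big).$$
Hence $V_c\le V_c^\beta+3\delta'$ on $X\times X$. Both functions are uniformly Lipschitz, so $V_c\le V_c^\beta+C\delta'$ everywhere. ∎

## 7. Proof of Theorem 2.a

Openness was noted after Definition 1. By the Kupka–Smale theorem, the smooth fields with only hyperbolic equilibria and periodic orbits are dense in $\mathcal C^1$. Fix such a field $b$, and $\eta\in(0,1)$. It suffices to find $w\in\mathcal B$ such that $c=b_1+w$ has an $\varepsilon$-admissible net. Indeed, mollifying $c-b$ then gives a smooth field, $2\eta$-close to $b$ in $\mathcal C^1$, for which the same net is admissible.

**Step 1. The net.** Let $\varepsilon'$ be a small multiple of $\varepsilon$, and apply Proposition 10 with $\varepsilon'$. Adding tiny balls to $O$, we may assume that its $l_0$ centers are $\varepsilon$-dense. Choose $\theta=2^{-k_0}\le\theta_0$ so small that, with $l=l_0+\theta^{-3/4}$, we have $l\theta<\varepsilon'$. This choice does not depend on $w$.

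Proposition 11, with $\delta=\varepsilon'/l$, gives $w$ and a number $\beta_0$. Take $\beta=2^{-k_1}\le\min(\theta,\beta_0/4)$. For $k_0\le k\le k_1$, let $Z_k$ be the set given by Proposition 10 for the value $2^{-k}$.

The net consists of the balls of $O$ and of the balls of radius $\beta$ centered at the points of the sets $Z_k$. Then (A2) holds. Moreover,
$$|I|\beta\le l_0\beta+C\beta^{1/4}\le C\varepsilon',$$
which gives (A1).

Call the balls of $O$ and those centered on $Z_{k_0}$ the *main* nodes, and the others the *secondary* nodes. There are at most $l$ main nodes. Let $\mathsf T_1$ and $\mathsf T_1^{4\beta}$ be the minima over graphs on the main nodes only.

**Step 2. Adding the secondary nodes.** Each point of $Z_{k+1}$ can be sent to $Z_k\cup O$ at a cost less than $2^{-k}$. These arrows extend any graph on the main nodes. So, for every $A$,
$$\mathsf T(A)\le\mathsf T_1(A)+\sum_{k\ge k_0}2^{3(k+1)/4}2^{-k}\le\mathsf T_1(A)+C\varepsilon' .$$
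By Proposition 11, we also have $\mathsf T_1(A)\le\mathsf T_1^{4\beta}(A)+l\delta$.

**Step 3. Removing the secondary nodes.** Take a graph realizing $\mathsf T^{4\beta}(A)$. Choose a secondary node $s$ to which no other secondary node leads, so that its immediate predecessors are main nodes. Let $e$ be a main node with $V(z_s,B_e)<\theta$.

At most one immediate predecessor of $s$ lies on the path from $e$ to $*$, the node $e$ included. If there is one, redirect it to the successor of $s$. Redirect all the others to $e$, and delete $s$. No cycle is created.

By the triangle inequality, the first redirection increases the total weight by at most $C\beta$, and each of the others by at most $\theta+C\beta$. A main node undergoes a redirection of the second kind at most once, since it then points to a main node for good. Repeating until no secondary node is left, we obtain
$$\mathsf T_1^{4\beta}(A)\le\mathsf T^{4\beta}(A)+C\big(l\theta+|I|\beta\big).$$

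Steps 2 and 3 give $\mathsf T(A)\le\mathsf T^{4\beta}(A)+C\varepsilon'$ for all $A$, where $C$ depends only on $\|b\|_\infty$. This is (A3) when $\varepsilon'$ is small. Theorem 2 is proved, and with it Theorem 1. ∎
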